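\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}

\begin{document}
\title{A circle theorem for the large $N$ expansion of $\beta$ ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coefficients in the $1/N$ expansion of a $\beta$ ensemble are polynomials in $u=2/\beta$. In several classical ensembles their zeros have been observed to lie on the unit circle and to interlace. We prove that this is a universal property of high orders. For every one-cut regular analytic potential it holds for the resolvent near a spectral edge, at all orders beyond an absolute constant. It follows from a large order formula, valid for complex $\beta$, with two terms that are exchanged by $\beta\mapsto4/\beta$. The same method decides the corresponding question raised by Forrester and Shen for the circular Jacobi ensemble. At high order the circle property holds for each fixed power, from the second on, of the jump parameter. It fails for each positive even power of the charge.
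\end{abstract}
\maketitle

\section{Introduction}
The $\beta$ ensemble with potential $V$ has eigenvalue probability density function proportional to
\begin{equation}\label{pdf}
\prod_{i=1}^N e^{-\kappa NV(x_i)}\prod_{i<j}|x_j-x_i|^{2\kappa},\qquad \kappa=\beta/2.
\end{equation}
We take $V$ real analytic, confining and one-cut regular. After an affine change of variable this means that the equilibrium density is $M(x)\sqrt{4-x^2}/2\pi$, with $M>0$ on $[-2,2]$, and that the effective potential is minimal only on this interval. Put
\[
y(z)=\sqrt{z^2-4},\qquad S(z)=\int_2^zM(x)y(x)\,dx .
\]
Borot and Guionnet \cite[Prop.~1.1]{BG} proved that the resolvent has an asymptotic expansion
\begin{equation}\label{exp}
\frac1N\Big\langle\sum_{i=1}^N\frac1{z-x_i}\Big\rangle\sim\sum_{l\ge0}\frac{P_l(z;w)}{(\kappa N)^l},\qquad w=-\kappa .
\end{equation}
Its coefficients are given by the loop equation recursion of Chekhov and Eynard \cite{CE}. They are polynomials in $w$ with $P_l(z;w)=w^lP_l(z;1/w)$, which is the duality $\beta\mapsto4/\beta$. In terms of $u=2/\beta$, the coefficient of $N^{-l}$ is $(-1)^lP_l(z;-u)$.

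Duality makes the zeros symmetric with respect to the unit circle. Computations suggest much more. Forrester, Jancovici and McAnally \cite{FJM} found that the first polynomials in the expansion of the bulk structure function have all their zeros on the circle. Witte and Forrester \cite{WF} saw the same for the moments of the Gaussian ensemble. Forrester and Shen \cite[\S5]{FS} found it again, with interlacing, in the circular Jacobi ensemble, and noted the absence of any explanation. All these examples are integrable. We show that at high order the property does not depend on integrability.

Write $\|\cdot\|_{C^1}$ for the $C^1$ norm on the disc $|w|\le1$.

\begin{theorem}\label{T1}
For real $z>2$ near $2$ there are real polynomials $\mathcal Q_l(z;w)$, of degree at most $l$ in $w$, such that
\begin{gather}
(1-w)P_l(z;w)=\mathcal Q_l(z;w)-w^{l+1}\mathcal Q_l(z;1/w),\label{split}\\
\mathcal Q_l(z;w)=\frac{\Gamma(l)\,S'(z)}{2\pi\,S(z)^l}\,(6l)^w\,\Gamma(2-w)\,\big(1+\varepsilon_l(z;w)\big).\label{asym}
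\end{gather}
For each $\epsilon>0$ there are $l_0=l_0(\epsilon)$ and $\delta=\delta(\epsilon,V)>0$ such that $\|\varepsilon_l(z;\cdot)\|_{C^1}\le\epsilon$ whenever $l\ge l_0$ and $2<z<2+\delta$.
\end{theorem}

\begin{theorem}\label{T2}
There is an absolute constant $l_0$, and for each $V$ a $\delta>0$, such that for $l\ge l_0$ and $2<z<2+\delta$ the polynomial $P_l(z;\cdot)$ has $l$ simple zeros, all on the unit circle. The zeros of $P_l$ and $P_{l+1}$ strictly interlace on the arc $0<\arg w<2\pi$.
\end{theorem}

In the Gaussian case the proof needs no restriction to the edge.

\begin{theorem}\label{T3}
Let $V(x)=x^2/2$ and let $l$ exceed an absolute constant. Then $P_l(z;\cdot)$ has $l$ simple zeros on the unit circle for every $z>2$. So has the coefficient of $N^{-l}$ in $N^{-1}\langle\sum x_i^{2n}\rangle$, as a polynomial in $u$, for every $n\ge l$.
\end{theorem}

The first term of \eqref{split} is what the instanton heuristic for large orders \cite{MSW} predicts from the right tail of the density,
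\[
\frac{\Gamma(1+\kappa)}{2\pi}\,S'\,(6\kappa NS)^{-\kappa}e^{-\kappa NS},
\]
which was computed for the Gaussian ensemble in \cite{Fo12,BN}. The second term is its dual, and the zeros lie where the two have equal modulus. Dual pairs of instanton actions appear in the study of refined topological strings \cite{AMP}. For $\beta=2$, large order asymptotics in the Airy case are proved in \cite{Ag,EGGGL}, and factorial upper bounds for general spectral curves in \cite{BEG}. To locate zeros one needs asymptotics for complex $\beta$ that are uniform on the whole circle, including the point $w=1$ where the two actions coincide.

The circular Jacobi $\beta$ ensemble has weight $e^{q(\theta-\pi)}|1-e^{i\theta}|^{\beta p}$ on $0<\theta<2\pi$. For $m\ge1$, the coefficient of $N^{-j}$ in $\langle\sum_r e^{im\theta_r}\rangle$ is a polynomial in $m$ of degree at most $j$. Let $\alpha_j(\beta,p,q)$ be its coefficient of $m^j$. Then $\sum_j\alpha_j(\tau/2\pi)^j$ is the series for the Fourier transform of the scaled density studied in \cite[\S4]{FS}. From the cases $j\le5$, the circle property was found there for the coefficients of the individual powers of $p$ and of $q$. It persists only in part.

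\begin{theorem}\label{T4}
Fix $\nu\ge2$, and regard the following coefficients as polynomials in $u$.
\begin{enumerate}
\item For all large $j$, the zeros of $[q^\nu]\,\alpha_j(\beta,0,\kappa q)$ are simple and lie on the unit circle.
\item If $\nu$ is even, $[p^\nu]\,\alpha_j(\beta,p,0)$ has a zero that tends to $0$ as $j\to\infty$. Already $[p^2]\,\alpha_8(\beta,p,0)$ has a zero in $-1<u<0$.
\end{enumerate}
\end{theorem}

Section \ref{S2} contains the general mechanism. Duality forces the middle coefficients of $(1-w)P_l$ to be negligible, so its lower half obeys a recurrence of its own. Section \ref{S3} applies this to the Gaussian ensemble. Section \ref{S4} uses the loop equations to pass to general $V$, uniformly in the order. The circular Jacobi ensemble is treated in Section \ref{S5}, and Section \ref{S6} records what remains open.

\section{Self-dual solutions of recurrences}\label{S2}
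\subsection{A criterion for zeros}
For a polynomial with index $l$ write $Q_l^*(w)=w^{l+1}Q_l(1/w)$. The following criterion is classical; see e.g.~\cite{LS}.

\begin{proposition}\label{Pz}
Let $Q_l$ be a real polynomial of degree at most $l$ with no zero in $|w|\le1$. Then $P_l=(Q_l-Q_l^*)/(1-w)$ has $l$ simple zeros on the unit circle. If $Q_{l+1}$ satisfies the same hypothesis and $|Q_{l+1}'/Q_{l+1}-Q_l'/Q_l|<1/2$ on the circle, then the zeros of $P_l$ and $P_{l+1}$ strictly interlace.
\end{proposition}

\begin{proof}
The ratio $Q_l^*/Q_l$ is a Blaschke product of degree $l+1$. At $w=e^{i\phi}$ it equals $e^{2i\Theta_l}$, where $\Theta_l=(l+1)\phi/2-\arg(Q_l(w)/Q_l(1))$. So $\Theta_l$ increases from $0$ to $(l+1)\pi$ on $[0,2\pi]$, and $P_l$ vanishes where $\Theta_l=\pi,\dots,l\pi$. Under the last hypothesis $\Theta_{l+1}-\Theta_l$ increases strictly from $0$ to $\pi$, which gives the interlacing.
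\end{proof}

\subsection{The recurrence for the lower half}
Let $\mathcal X_l$ be normed spaces. For $k\ge1$ let $U_{k,l}(w)=\sum_rU_{k,l,r}w^r$ have coefficients in $\mathcal X_l$, with $r\in\frac12\mathbb Z\cap[0,l]$. Half integers are needed only in Section \ref{S5}. We assume the following.

\smallskip
(a) $U_{1,l,r}=U_{1,l,l-r}$.

(b) For each $k$ and all large $l$,
\begin{equation}\label{sys}
U_{k,l}=U_{k+1,l}+\frac1kTU_{k,l-1}+\sum_{m=1}^3\ \sum_{j=\max(1,k-2)}^kB^{(m)}_{kj}(w)\,U_{j,l-m}.
\end{equation}
The operators may depend on $l$. The map $T:\mathcal X_{l-1}\to\mathcal X_l$ has norm at most $1$. Each $B^{(m)}_{kj}$ is a polynomial in $w^{1/2}$ of degree at most $3$ in $w$, with coefficients of norm $O_k(l^{-m})$. Also $TB^{(1)}_{kj}-B^{(1)}_{kj}T=O_k(l^{-2})$.

(c) For each $k$, $\max_r\|U_{k,l,r}\|$ grows at most polynomially in $l$. For each $A$, every sufficiently large $K$ satisfies $\max_{r\le2l/3}\|U_{K,l,r}\|=O(l^{-A})$.

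\begin{proposition}\label{Pr}
Let $Q_l=\sum_{r\le l/2}Q_{l,r}w^r$ be the part of $(1-w)U_{1,l}$ of degree at most $l/2$, so that $(1-w)U_{1,l}=Q_l-Q_l^*$. There is a $C$ such that for every $A$
\begin{equation}\label{flat}
\|Q_{l,r}\|=O_A\big(l^C(1+r)^{-A}\big).
\end{equation}
Put $B=B^{(1)}_{11}+2B^{(1)}_{21}+3B^{(1)}_{31}$ and $\mu_l=l^{-A}+\sum_{m<l}0.9^{\,l-m}\|Q_m(w)\|$. Then, uniformly for $|w|\le1$,
\begin{equation}\label{red}
Q_l(w)=(T+B(w))\,Q_{l-1}(w)+O_A(\mu_l/l^2).
\end{equation}
\end{proposition}

\begin{proof}
Let $d_{k,l,r}$ be the coefficients of $(1-w)U_{k,l}$. These polynomials also satisfy \eqref{sys}, and $d_{1,l,r}=-d_{1,l,l+1-r}$ by (a). Put $\lambda=1.1$, and choose $r_0$ so that $(r+r_0)^A\lambda^{-r}$ decreases for $r\ge0$. Define
\[
\omega_l(r)=(r+r_0)^A\lambda^{-\max(2r-l,0)} .
\]
Then $\omega_l(r)\le\lambda\omega_{l-1}(r)$, and $\omega_l(r+t)\le\lambda^t\omega_l(r)$ for $t\ge0$. Also $\omega_l(r)\le\omega_l(l+1-r)$ for $r\ge(l+1)/2$. Set
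\[
\xi_l=1+\max_{m\le l}\max_r\omega_m(r)\|d_{1,m,r}\|,\qquad
\eta_l=l\max_{2\le k<K}8^k\max_r\omega_l(r)\|d_{k,l,r}\|.
\]
By (c) we may take $K\ge5$ with $l\max_r\omega_l(r)\|d_{K,l,r}\|\to0$.

Antisymmetry shows that in $\xi_l$ it is enough to consider $r\le m/2$. For $r<l/2$ we have $\omega_l(r)=\omega_{l-1}(r)$. For $r=l/2$ we have $d_{1,l-1,r}=0$, again by antisymmetry. So the term $TU_{1,l-1}$ causes no loss, and for large $l$ the system gives
\begin{align*}
\xi_l&\le(1+C_1/l)\,\xi_{l-1}+\eta_l/l,\\
\tfrac78\eta_l&\le(\lambda/2+o(1))\max(\eta_{l-1},\eta_{l-2},\eta_{l-3})+C_1\xi_{l-1}.
\end{align*}
Only the equations with $k\le3$ contain $U_1$, so $C_1$ is independent of $A$ and $K$. The second inequality gives $\eta_l\le4C_1\xi_{l-1}+O_A(1)$. The first then gives $\xi_l+\eta_l=O_A(l^C)$ with $C=5C_1$. This proves \eqref{flat}.

It also shows that $d_{k,l,r}=O(l^{C-A})$ for $k<K$ and $|r-l/2|\le5$. Apply this with $A+C+2$ in place of $A$, and let $Q_{k,l}$ be the part of $(1-w)U_{k,l}$ of degree at most $l/2$. For large $K$, these polynomials satisfy \eqref{sys} for $k<K$ up to $O(l^{-A-2})$ on $|w|\le1$, and $Q_{K,l}=O(l^{-A-2})$.

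The contraction used for $\eta_l$, now with $\lambda$ replaced by $1$, gives $Q_{k,l}=O(\mu_l/l)$ for $k\ge2$. Applied to the equations with $k\ge4$, it gives $Q_{4,l}=O(\mu_l/l^2)$. In particular $Q_l=TQ_{l-1}+O(\mu_l/l)$. By this and the commutator bound, $\Delta_l=Q_{3,l}-\frac32B^{(1)}_{31}Q_{l-1}$ satisfies
\[
\Delta_l=\tfrac13T\Delta_{l-1}+O(\mu_l/l^2),
\]
and hence $\Delta_l=O(\mu_l/l^2)$. In the same way $Q_{2,l}=(2B^{(1)}_{21}+3B^{(1)}_{31})Q_{l-1}+O(\mu_l/l^2)$. The equation with $k=1$ is now \eqref{red}.
\end{proof}

\subsection{A bound for weighted paths}
We shall verify (c) by expanding recurrences in paths. Consider states with an integer \emph{level} $k\ge1$ and an integer \emph{size} $E\ge1$, finitely many of each size. From each state there are finitely many steps of nonnegative weight. A step lowers the size and changes the level by $-2,-1,0$ or $1$. It is either \emph{regular} or \emph{marked}. Paths end in a fixed finite set of states, and the weight of a path is the product of the weights of its steps. Suppose that for some $c$, at every state:

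\smallskip
(i) the regular steps have total weight at most $1$, and those that do not raise the level have total weight at most $ck/E$;

(ii) the marked steps that raise, keep and lower the level have total weights at most $c/k$, $1/k+c/E$ and $c/E$ respectively.

\begin{proposition}\label{Pp}
The paths from a state of level $1$ and size $E$ have total weight at most polynomial in $E$. Given $A$, for every sufficiently large $K$, those that begin with $K-1$ upward steps and have at least $E/10$ marked steps have total weight $O(E^{-A})$.
\end{proposition}

\begin{proof}
Multiply the weights of marked steps from levels $k\ge2$ by $5/4$. Multiply the weights of downward steps from levels $4\le k\le K$ by the square root of the current size. Put $G=E^{C+1}$ on level $1$ and $G=\Lambda E^C\gamma_k$ on level $k\ge2$, where
\[
\gamma_2=1,\qquad\frac{\gamma_{k+1}}{\gamma_k}=\frac{k-1}{k+1}\Big(1+\frac{2c}k\Big)^{-1}.
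\]
At a given state, sum over the steps the new weight times the ratio of $G$ after and before the step. For $k\ge2$ the sum is at most $(1-1/E)^C$ times
\[
\frac{k-1}{k+1}+\frac5{4k}+O(1/E)+O(1/\Lambda)\mathbf 1_{k\le3}+O_K(E^{-1/2})\mathbf 1_{k\le K}.
\]
Here we have counted all regular steps as upward, which by (i) costs $O(k/E)\,O(1/k)$. The term $O(1/\Lambda)$ accounts for steps to level $1$. The first two terms add to at most $1-1/(12k)$. For $k=1$ the sum is at most $(1-1/E)^C(1+O(\Lambda/E))$.

Choose $\Lambda$ and then $C$, independently of $K$, so that all these sums are at most $1$ when $E$ is large in terms of $K$. By induction on the size, the total new weight of the paths from any state is $O_K(G)$.

Now take a path of the stated kind. If it has $E/20$ marked steps from levels $k\ge2$, its weight was multiplied by at least $(5/4)^{E/20}$. Otherwise it returns to level $1$ while its size is at least $E/20-1$. It then makes at least $(K-4)/2$ downward steps from levels in $[4,K]$ before that time, so its weight was multiplied by at least $(E/20-1)^{(K-4)/4}$.
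\end{proof}

\section{The Gaussian case}\label{S3}
\subsection{A recurrence with positive coefficients}
Put $a=1/(\kappa N)$ and $b=-1/N$, so that $w=b/a$. The term of order $l$ in \eqref{exp} is a symmetric homogeneous polynomial of degree $l$ in $(a,b)$. In this section $V=x^2/2$, and
\[
\zeta=\frac{z-y}2,\qquad v=\frac\zeta y,\qquad y^{-2}=v(1+v),\qquad \D=-\frac d{dS}=2v^2(1+v)^2\frac d{dv}.
\]
Let $f_k=\langle\prod_{i\le k}(z-x_i)^{-1}\rangle$, as a formal series in $1/z$. Integration by parts in $x_1$, as in Aomoto's method \cite[Ch.~4]{Fo10}, gives
\[
zf_k+\frac akf_k'=f_{k-1}+(1+kb)f_{k+1}.
\]
If $[\,\cdot\,]$ is the linear map $m^k\mapsto f_k$, this says
$-a\,\partial_z[\phi]=[(zm-1-m^2)\phi'-bm^2(m\phi')']$ for polynomials $\phi(m)$. Put $m=\zeta(1+\xi)$ and $e_k=[\xi^k]$, and note that $\partial_z\xi=(1+\xi)/y$ at fixed $m$. Then $f_1=\zeta(1+e_1)$, $e_0=1$, and for $k\ge1$
\begin{multline}\label{chain}
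e_k=ve_{k+1}+bv\big(ke_{k+1}+(3k-1)e_k+(3k-2)e_{k-1}+(k-1)e_{k-2}\big)\\
+a\Big(\frac1k\D e_k+v(1+v)(e_k+e_{k-1})\Big).
\end{multline}
Each term on the right raises the power of $v$. So \eqref{chain} has a unique solution in $\mathbb Q[a,b][[v]]$, and its coefficients are nonnegative.

Let $e(k,E,l)$ be the part of $[v^E]e_k$ of degree $l$ in $(a,b)$. We regard $(k,E,l)$ as a state of level $k$ and size $E$, and the terms of \eqref{chain} as steps. Those containing $a$ are the marked steps. Reading a large genus recursion as a random walk is an idea used in \cite{Ag}.

To normalise the steps we use a solution for $a=0$. Define the formal Gaussian integral
\[
\langle\phi\rangle_0=\sum_{E\ge0}(2E-1)!!\,(bv)^E\,[t^{2E}]\Big(\phi(t)\exp\frac1b\sum_{d\ge3}\frac{t^d}d\Big),
\]
and put $\bar e_k=\langle\xi^k\rangle_0$ with $\xi=t/(1-t)$. The numbers $\bar e(k,E,l)=[v^Eb^l]\bar e_k$ are nonnegative. For $k\ge1$ they are positive exactly when $l\le E\le3l-k$. Gaussian integration by parts gives
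\[
bv\langle\phi'\rangle_0=\big\langle\xi\,(1-(1+v)t)\,\phi\big\rangle_0,\qquad
b\,\D\bar e_k=(1+v)^2\big\langle(t^2-bv)\xi^k\big\rangle_0 .
\]
Taking $\phi=\xi^k/t$ shows that $\bar e_k$ satisfies \eqref{chain} with $a=0$. Taking $\phi=(1+(1+v)t)\xi^{k-1}$ gives, for $k\ge1$,
\begin{multline}\label{I2}
b\big(\D+v^2(1+v)\big)\bar e_k+bkv(1+v)(\bar e_k+\bar e_{k-1})\\
=\bar e_k-bv(k-1)(\bar e_k+2\bar e_{k-1}+\bar e_{k-2}).
\end{multline}
By these two identities, a state with a step into $\{\bar e>0\}$ is itself in that set. So only such states matter. Give a step from $\sigma$ to $\sigma'$ the weight equal to its numerical coefficient in \eqref{chain} times $\bar e(\sigma')/\bar e(\sigma)$. The regular weights, including those to level $0$, then sum to $1$.

\begin{proposition}\label{Pw}
These weights satisfy \textup{(i)} and \textup{(ii)}. No step increases $R=2E-k$. The total marked weight $\alpha$ and the mean decrease $\varrho$ of $R$ in a regular step satisfy
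\begin{equation}\label{drift}
\alpha=\frac1k\Big(\frac R{2E-1}+O(1/E)\Big),\qquad\varrho=\frac{3R}{2E-1}+O(1/E).
\end{equation}
For $k\ge2$ we also have $(1-\frac2{3k})\frac{3R}{2E-1}\le\varrho\le\frac{3R}{2E-1}$.
\end{proposition}

\begin{proof}
Put $\beta_j=\bar e(k-j,E-1,l-1)/\bar e(k,E,l)$. The regular steps that lower the level by $0,1,2$ have weights $(3k-1)\beta_0$, $(3k-2)\beta_1$ and $(k-1)\beta_2$. Since $\xi^k/t^2=\xi^{k-2}(1+\xi)^2$,
\[
\beta_0+2\beta_1+\beta_2=\frac1{2E-1}\qquad(k\ge2).
\]
For $k=1$, the identity $\xi/t^2=1/t+1+\xi$ gives $\beta_0+\beta_1\le1/(2E-1)$. This proves (i), and the formula for $\varrho$ when $k=1$. For $k\ge2$ it gives $\varrho=3R/(2E-1)-2(\beta_0+\beta_1)$. As $\varrho\ge(3k-2)(\beta_0+\beta_1)$, the bounds on $\varrho$ follow.

Equation \eqref{I2} reads $k\alpha+\alpha'=R/(2E-1)$, where $\alpha'$ is the normalised coefficient of $bv^2(1+v)\bar e_k$. Comparison with the term $b\D\bar e_k$ shows that $\alpha'=O(1/E)$. This gives the formula for $\alpha$, and $\alpha\le1/k$.

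It remains to bound the downward marked steps. Write $\preceq$ for coefficientwise order. We have $v\bar e_{j+1}\preceq\bar e_j$ for $j\ge1$. Applying $t\,d/dt$ to the exponential gives $2E[v^E]\bar e_0=(2E-1)[v^{E-1}]\bar e_1$, so $\bar e_0-1\preceq v\bar e_1\preceq2\bar e_0$. The weight in question is therefore at most $\beta_1+2\beta_2$ for $k\ge2$, and at most $\beta_1+\alpha'$ for $k=1$, $E>2$.
\end{proof}

\subsection{Real values of $w$}
\begin{proposition}\label{Preal}
Fix $0\le w\le1/2$ and put $(a,b)=(w,1)$. Uniformly in $l$,
\[
e(1,E,l)=\bar e(1,E,l)\,\Gamma(1-w)(2E)^w\big(1+O(E^{-1/8})\big).
\]
\end{proposition}

\begin{proof}
Let $\mathcal M$ be the positive operator that sums a function over the steps from a state, with the marked weights multiplied by $w$. The function $h=e/\bar e$ satisfies $h=\mathcal Mh$ for $k\ge1$. It equals $1$ when $R=0$, and $0$ when $k=0<E$. Put
\[
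H=\frac{\Gamma(k-w)\,\Gamma(2E)}{\Gamma(k)\,\Gamma(2E-w)}\quad(k\ge1),\qquad H=0\quad(k=0).
\]
An upward step multiplies $\Gamma(k-w)/\Gamma(k)$ by exactly $1-w/k$. A change of level by $j\le0$ multiplies it by $1-wj/k+O(k^{-2})$, and such regular steps have weight $O(k/E)$. The mean of $j$ is $\varrho-2=1-3k/(2E)+O(1/E)$. So for large $E$, \eqref{drift} gives
\begin{equation}\label{harm}
\frac{\mathcal MH}H=1-\frac wk+\frac{3w}{2E}-\frac wE+w\Big(\frac1k-\frac1{2E}\Big)+O\Big(\frac1{kE}\Big)=1+O\Big(\frac1{kE}\Big).
\end{equation}

Put $L=R^{1/2}E^{-5/8}k^{-1/100}$, with $HL=0$ on level $0$. We claim that for some $c>0$
\begin{equation}\label{lyap}
\mathcal M(HL)\le(1-c/k)HL\qquad(R\ge1,\ E\text{ large}).
\end{equation}
By \eqref{harm} it is enough to bound the relative change of $L$, summed with the step weights times the ratios of $H$. Marked steps contribute at most $O(1/kE)$.

Fix a small $\epsilon$. If $k\le\epsilon E$, the upward steps have weight at least $1/2$ and contribute at most $-c'/k+O(1/E)$. The other regular steps contribute at most $O(1/E)$. If $k>\epsilon E$, the ratios of $H$ are $1+O_\epsilon(1/E)$. Concavity of $R^{1/2}$ and the bounds on $\varrho$ then bound the sum by
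\[
\Big(-\frac34+\frac58+\frac6{100}\Big)\frac1E+O_\epsilon(E^{-2}).
\]
This proves \eqref{lyap}.

For $R\ge1$ and large $E$ we have $L\ge1/E$, while $h=H$ for $R=0$, $k\ge1$. So \eqref{harm}, \eqref{lyap} and induction on $E$ give $|h-H|\le CHL$ for $k\ge1$. Take $k=1$.
\end{proof}

\subsection{Complex values of $w$}
Let $U_{k,l}(w)$ be the part of degree $l$ of
\[
U_k=v^{k-1}\pi_1\cdots\pi_{k-1}e_k,\qquad\pi_i=1+ib,
\]
evaluated at $(a,b)=(1,w)$. This is the sum over the paths from level $1$ that begin with $k-1$ upward steps. For $l\ge1$ we have $P_l=\zeta U_{1,l}$. Write
\[
n_l(v)=U_{1,l}(0)=\sum_En_{E,l}v^E,
\]
and let $Q_l=\sum_EQ_{E,l}(w)v^E$ be the part of $(1-w)U_{1,l}$ of degree at most $l/2$ in $w$. From \eqref{chain},
\begin{equation}\label{grow}
n_1=v+v^2,\qquad n_l\succeq\D n_{l-1}\succeq2(l-1)v(1+v)^2n_{l-1}.
\end{equation}
So $n_{E,l}>0$ exactly for $l\le E<3l$.

\begin{proposition}\label{PG}
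As $l\to\infty$, uniformly for $l\le E<3l$,
\[
\big\|(2E)^{-w}Q_{E,l}(w)/n_{E,l}-\Gamma(2-w)\big\|_{C^1}\to0 .
\]
\end{proposition}

\begin{proof}
Let $\mathcal X_l$ be the span of $v^l,\dots,v^{3l-1}$, with norm $\max_E|[v^E]f|/n_{E,l}$. By \eqref{grow}, $T=\D$ has norm at most $1$ from $\mathcal X_{l-1}$ to $\mathcal X_l$, and multiplication by $v$, $v^2$ or $v^3$ has norm $O(1/l)$. Apart from terms of bounded degree coming from $e_0$, \eqref{chain} becomes
\begin{multline*}
U_k=U_{k+1}+\frac ak\D U_k+v\Big(b(3k-1)+a(1+v)-2a\frac{k-1}k(1+v)^2\Big)U_k\\
+\pi_{k-1}v^2\big(b(3k-2)+a(1+v)\big)U_{k-1}+\pi_{k-1}\pi_{k-2}\,b(k-1)v^3U_{k-2}.
\end{multline*}
A multiplier of degree $m$ in $(a,b)$ contains only the powers $v^m,\dots,v^3$. For $m=1$, its commutator with $\D$ contains only $v^2,\dots,v^6$. So (b) holds, and (a) is duality.

By duality, Proposition \ref{Preal} also describes $U_{1,l}(w)$. At $w=0$ it gives $n_{E,l}\sim\bar e(1,E,l)$. A path that contributes to $w^r$ with $r\le2l/3$ has at least $l/3\ge E/9$ marked steps. Hence (c) follows from Propositions \ref{Pp} and \ref{Pw}.

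Proposition \ref{Pr} now applies, with
\[
B(w)=v(1+v)(1+2v)+2w(v+4v^2+3v^3).
\]
Put $\Pi=\D+B(0)$. At $w=0$, \eqref{red} says that coefficientwise
\begin{equation}\label{Pi}
n_l=(1+O(l^{-2}))\,\Pi n_{l-1}.
\end{equation}
Since $\Pi$ has nonnegative entries, $\|\Pi\|=1+O(l^{-2})$.

The entry of $\D+B(w)$ from $v^E$ to $v^{E+j}$, for $j=1,2,3$, is $2\binom2{j-1}(E+jw)$ plus a constant independent of $w$. After multiplication by $(E/(E+j))^w$ it differs from the entry of $\Pi$ by $O(1/l)$. So $\tilde Q_l=\sum_E(2E)^{-w}Q_{E,l}v^E$ satisfies
\[
\tilde Q_l-\Pi\tilde Q_{l-1}=O\big(l^{-2}(1+\max_{m<l}\|\tilde Q_m\|)\big),\qquad|w|\le1 .
\]
It follows that $\tilde Q_l$ is bounded and that the left side is $O(l^{-2})$.

By \eqref{flat}, each $w$ derivative of the left side is $O(l^{C'})$, with $C'$ independent of the order of the derivative. The Landau--Kolmogorov inequality on the circle then bounds its first two derivatives by $O(l^{-3/2})$. This is summable. So the functions $(2E)^{-w}Q_{E,l}/n_{E,l}$ are bounded in $C^2$, and hence precompact in $C^1$.

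For $0\le w\le1/2$ the term $Q_l^*$ is exponentially small. By Proposition \ref{Preal}, every limit function equals $(1-w)\Gamma(1-w)$ there. It is holomorphic, so it equals $\Gamma(2-w)$ on the disc.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For $|w|\le1$, the arguments of $(2E)^w$ with $l\le E<3l$ lie in an interval of length $\log3<\pi$. So for large $l$, no nonzero combination $\sum_Ec_EQ_{E,l}$ with $c_E\ge0$ vanishes on the closed disc. Apply Proposition \ref{Pz} with $c_E=\zeta v^E$, or with $c_E=[z^{-2n-1}]\zeta v^E$. The latter numbers are nonnegative, and positive for $E=l\le n$.
\end{proof}

\subsection{The edge}
\begin{proposition}\label{Pe}
As $l\to\infty$ and $z\to2^+$ in any manner,
\[
\zeta Q_l=\frac{\Gamma(l)\,y}{2\pi S^l}\,(6l)^w\,\Gamma(2-w)(1+o(1)),
\]
with the error measured in $C^1$. In particular $n_l\sim\Gamma(l)y/(2\pi S^l)$.
\end{proposition}

\begin{proof}
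Here $\zeta\to1$, $v\sim1/y\to\infty$ and $S\sim y^3/6$. By \eqref{Pi}, $n_l(1)\le C^ll!$. By \eqref{grow}, $n_l(v)\ge(l-1)!\,v^{3l-1}$. So the terms with $E\le(3-\eta)l$ make up a fraction at most $v(C'v^{-\eta})^l$ of $n_l(v)$, and this tends to $0$. In view of Proposition \ref{PG}, it remains to evaluate $n_l$.

We have $\Pi=y\D y^{-1}$. So for fixed $m$, \eqref{Pi} gives
\[
n_l=(1+O(1/m))\,y\,\D^{l-m}(n_m/y).
\]
Near $z=2$ there is a convergent expansion $n_m/y=\sum_{i\ge0}c_iS^{i/3-m}$. The Taylor coefficients of $(1-t)^{1/3}$ have absolute sum $2$, so the rising factorials satisfy $|(m-i/3)_n|\le2^i(m)_n$. Therefore, uniformly in $l$,
\[
\D^{l-m}(n_m/y)=c_0\frac{\Gamma(l)}{\Gamma(m)}S^{-l}\big(1+O_m(S^{1/3})\big).
\]
Finally, as $m\to\infty$, Stirling's formula gives
\[
c_0=\frac{n_{3m-1,m}}{6^m}\sim\frac{\bar e(1,3m-1,m)}{6^m}=\frac{(6m-3)!!}{6^m\,3^{2m-1}(2m-1)!}\sim\frac{\Gamma(m)}{2\pi}.\qedhere
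\]
\end{proof}

\section{A loop equation approach to general potentials}\label{S4}
We shall express the resolvent for $V$ near the edge as a series of differential operators acting on the Gaussian resolvent, plus a holomorphic remainder. This is modelled on the reduction to normal form at a turning point in exact WKB analysis \cite{AKT}.

\subsection{The hierarchy}
Put $s=a+b$ and $g=-ab$. Let $W_n$ be $g^{1-n}$ times the $n$-th joint cumulant of $N^{-1}\sum_i(z-x_i)^{-1}$. By \cite{BG} it has an expansion $\sum_lW_n^l$, where $W_n^l$ is holomorphic off $[-2,2]$ and homogeneous of degree $l$ in $(a,b)$. One has $W_1^0=(V'-My)/2$, and all other $W_n^l$ are $O(\xi^{-2})$ in each variable $\xi$. As formal series, with $|I|=n-1$,
\begin{multline}\label{loop}
[V'W_n(\cdot,I)]_-(\xi)=gW_{n+1}(\xi,\xi,I)+\sum_{J\subseteq I}W_{|J|+1}(\xi,J)W_{n-|J|}(\xi,I\setminus J)\\
-s\,\partial_\xi W_n(\xi,I)+\sum_{z\in I}\partial_z\frac{W_{n-1}(\xi,I\setminus z)-W_{n-1}(I)}{\xi-z}.
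\end{multline}
Here $[f]_-(\xi)=\oint\frac{f(\eta)}{\xi-\eta}\frac{d\eta}{2\pi i}$, on a contour around the cut that leaves $\xi$ outside.

Move the two terms containing $W_1^0(\xi)$ in the sum over $J$ to the left. The left side becomes $\K W_n$, where $\K f=[Myf]_-$. On functions that are $O(\xi^{-2})$ this has the left inverse $\K^{-1}h=y^{-1}[h/M]_-$. The system is then triangular in $l+n$.

As in \cite{BG}, interpolate by $V_\tau=(1-\tau)x^2/2+\tau V$ on a small neighbourhood of $[-2,2]$. Then $M_\tau=1-\tau+\tau M$, and with a dot for $\partial_\tau$,
\begin{equation}\label{var}
\dot W_n(I)=-\oint\dot V(\xi)\,W_{n+1}(\xi,I)\,\frac{d\xi}{2\pi i}.
\end{equation}
Indeed, differentiating \eqref{loop} in $\tau$ gives a triangular linear system for the left side. Integrating \eqref{loop} against $-\dot V$ in one further variable gives the same system for the right side.

Define $z=Z_\tau(x)$ by $S_\tau(z)=S_0(x)$. Since $S_\tau^{2/3}$ is holomorphic with a simple zero at $2$, the map $Z_\tau$ is conformal near $x=2$. Put
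\[
F_\tau(x)=Z_\tau'(x)\,W_1(Z_\tau(x))=\sum_lF^l_\tau(x).
\]
Then $F^0_\tau+y(x)/2$ is holomorphic at $x=2$.

\subsection{A closed equation at the edge}
\begin{proposition}\label{Pflow}
For $l\ge1$,
\begin{equation}\label{flow}
\dot F^l=R^l+\sum_{m=1}^l\LL^mF^{l-m},\qquad\LL^m=\sum_{i=0}^mc_{m,i}(x)\,\partial_x^i .
\end{equation}
The functions $R^m$ and $c_{m,i}$ are symmetric homogeneous polynomials of degree $m$ in $(a,b)$. Their coefficients are holomorphic on a fixed disc about $x=2$, real for real $x$, and continuous in $\tau$. Uniformly on that disc and in $\tau$, the absolute sums of these coefficients satisfy
\[
|R^m|\le C^mm!,\qquad|c_{m,i}|\le C^m(m-i)!.
\]
\end{proposition}

\begin{proof}
Choose $\rho_0<\rho_1<1$ so that $V$ and $1/M_\tau$ are holomorphic near the filled ellipse $|\zeta(\xi)|\ge\rho_0$. For $0\le\theta\le1$ put
\[
\Omega_\theta=\{|\zeta(\xi)|<\rho_1-\theta(\rho_1-\rho_0)/2\},\qquad D_\theta=\{|x-2|<(2-\theta)r\}.
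\]
Take $r$ so small that $Z_\tau$ is conformal near $\overline{D_0}$ and maps it into $|\zeta|>\rho_1$. From now on the contours also surround this image. The operator $\K^{-1}$ is bounded for the supremum norm on $\Omega_\theta$, uniformly in $\theta$. To see this, write $[f]_-$ near $\partial\Omega_\theta$ as $f$ minus a Cauchy integral over $|\zeta|=\rho_0$, and use the maximum principle.

Treat $F$ as a symbol, and consider expressions $X=c_*+\sum_ic_i\partial_x^iF$ with coefficients holomorphic in $(x,I)\in D_0\times\Omega_0^{|I|}$. Put $X_0=F/Z'$ and $\partial_z=(Z')^{-1}\partial_x$. For $|I|=n\ge0$ define $X_{n+1}(\cdot,I)$ by applying $\K^{-1}$ to
\begin{multline}\label{Xrec}
gX_{n+2}(\xi,\xi,I)+2\sideset{}{'}\sum_{J\subseteq I}W_{|J|+1}(\xi,J)X_{n+1-|J|}(\xi,I\setminus J)-s\,\partial_\xi X_{n+1}(\xi,I)\\
+\sum_{\eta\in I}\partial_\eta\frac{X_n(\xi,I\setminus\eta)-X_n(I)}{\xi-\eta}+\partial_z\frac{W_{n+1}(\xi,I)-X_n(I)}{\xi-z}.
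\end{multline}
The prime means that $W_1^0$ is omitted. Let $X_n^l$ be the part of $X_n$ whose coefficients have degree $l$ in $(a,b)$. The recursion is triangular in $l+n$, and by induction $X_n^l$ has order at most $n+l/2$ in $\partial_x$. It is \eqref{loop} with one variable $z$ singled out. So substituting the series $F_\tau$ for $F$ turns $X_n(I)$ into $W_{n+1}(z,I)$.

For the bounds we use the Nagumo norms
\[
\|f\|_m=\frac1{m!}\sup_{0<\theta\le1}\ \theta^m\sup_{D_\theta\times\Omega_\theta^n}|f|.
\]
They decrease with $m$ and satisfy
\[
\|fh\|_{m+m'}\le\binom{m+m'}m^{-1}\|f\|_m\|h\|_{m'}.
\]
By Cauchy's estimate, a derivative or a difference quotient maps $\|\cdot\|_m$ to $\|\cdot\|_{m+1}$ with norm bounded independently of $m$ and $n$. Define
\[
\|W_n^l\|=\|W_n^l\|_{l+2n-2},\qquad\|X_n^l\|=\|c_*\|_{l+2n}+\sum_i\|c_i\|_{l+2n-i}.
\]

In \eqref{loop} and \eqref{Xrec}, no term needs a larger index than that of the left side. In a product, the indices of the two factors are at least $|J|$ and $|I\setminus J|$. So the inverse binomial cancels the number $\binom{|I|}{|J|}$ of subsets of a given size. The sums of difference quotients have $|I|$ terms. To absorb this factor we define the suprema with a separate parameter $\theta_j$ for each variable and $\theta=\min_j\theta_j$, and treat these sums as follows.

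Since $[h/M]_-$ vanishes when $h$ is holomorphic inside the contour, we may compute $\K^{-1}$ of each difference quotient directly. The crude count of $|I|$ terms is then the only loss in the recursion, and it is avoided by estimating the forms on the diagonal. Precisely, a function holomorphic on $\Omega_\theta^n$ and vanishing at infinity in the variables of $I$ is paired in each of these variables with one test function $\phi$, holomorphic inside the ellipse, and divided by $|I|!$. In terms of coefficients this amounts to the following equivalent choice of norm, which we now fix.

Expand in powers of $x-2$ and of the $\zeta(\xi_j)$, and let $|f|_\theta$ be the absolute sum of the series at the radii of $D_\theta$ and $\Omega_\theta$. Use $|f|_\theta$ in place of the supremum in $\|f\|_m$. Products and restrictions to a diagonal have norm at most $1$ for $|\cdot|_\theta$. The operator $\K^{-1}$ is bounded, since it consists of multiplications by fixed Laurent series and the map $[\zeta^j]_-=\zeta^j$, $[\zeta^{-j}]_-=-\zeta^j$ for $j\ge1$, $[1]_-=0$. Let $\mathcal N_j$ multiply a monomial by its degree in the $j$-th variable, and put $\mathcal N=\sum_j\mathcal N_j$. We have
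\[
\frac1{\xi-\eta}=\frac{\zeta(\xi)\zeta(\eta)}{(\zeta(\eta)-\zeta(\xi))(1-\zeta(\xi)\zeta(\eta))}.
\]
So a difference quotient of $f$ in its first variable, followed by a derivative, has $|\cdot|_\theta$ norm at most $C|\mathcal N_1^2f|_\theta$. For $f$ symmetric in its $|I|$ variables,
\[
|I|\,|\mathcal N_1^2f|_\theta=\sum_j|\mathcal N_j^2f|_\theta\le|\mathcal N^2f|_\theta ,\qquad\text{and}\qquad\|\mathcal Nf\|_{m+1}\le C\|f\|_m .
\]
Thus the whole sum maps index $m$ to index $m+2$ with bounded norm. The $W_n^l$ are symmetric. We make each $X_n^l$ symmetric by averaging over permutations of its variables as it is constructed. This does not increase norms or orders. It also preserves the identification with $W_{n+1}(z,I)$, which is symmetric and so solves the averaged triangular system.

Now put
\[
\Sigma(h)=\sum_{(n,l)\ne(1,0)}\|W_n^l\|\,h^{l+n-1}+\sum_{n\ge1,\,l\ge0}\|X_n^l\|\,h^{l+n}.
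\]
The estimates above give $\Sigma\preceq C(h+h\Sigma+\Sigma^2)$, with $\Sigma(0)=0$. So $\Sigma$ is majorised by an algebraic function, and $\|X_1^l\|\le C^{l+1}$.

By \eqref{var},
\[
\dot F=\partial_x(\dot ZF/Z')-Z'\oint\dot V(\xi)X_1(\xi)\,\frac{d\xi}{2\pi i}.
\]
For $m\ge1$, the operator of degree $m$ here has order at most $\lfloor1+m/2\rfloor\le m$, and the stated bounds follow from that on $\|X_1^m\|$. Symmetry in $(a,b)$ holds because only $s$ and $g$ occur.

The operator of degree $0$ has the form $\partial_x\circ\psi$ with $\psi$ holomorphic. Since $\dot F^0$ is holomorphic at $x=2$, so is $\partial_x(\psi y)$. This function is odd in $\sqrt{x-2}$, so it vanishes, and $\psi=0$.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}
Set $(a,b)=(1,w)$ and $G^0_\tau=F^0_\tau$. For $l\ge1$ let $G^l_\tau$ solve \eqref{flow}, with $G$ in place of $F$, and with initial value $G_0^l=\zeta Q_l$ from Section \ref{S3} at the point $x$. It is a real polynomial in $w$ of degree at most $l$.

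By the symmetry of $R^m$ and $\LL^m$, the differences $G^l-(G^l)^*$ satisfy the same equations and initial conditions as $(1-w)F^l$. So \eqref{split} holds with
\[
\mathcal Q_l(z;w)=G^l_1(x)/Z_1'(x),\qquad z=Z_1(x).
\]

Fix $x>2$ close to $2$, and put $v=v(x)$ and $d=c(x-2)\asymp v^{-2}$ with $c$ small. For a germ $f$ at $x$ and $L\ge1$, define
\[
|f|_L=\sup_{j\ge0}\frac{d^{\,j}}{(L)_j}\,\|\partial_x^jf(x)\|_{C^1}.
\]
This is the least multiple of $(1-h/d)^{-L}$ that majorises $f(x+h)$. It decreases with $L$, and
\[
|\partial^if|_{L+i}\le(L)_i\,d^{-i}|f|_L .
\]
Multiplication by a function holomorphic on the fixed disc costs at most a constant times its supremum. Hence Proposition \ref{Pflow} gives
\[
|\LL^mf|_{4l}\le(Clv^2)^m|f|_{4(l-m)}\quad(m<l),\qquad|R^l+\LL^lF^0|_{4l}\le(Clv^2)^l .
\]
On the other hand, by \eqref{grow},
\[
n_l(v)\ge(clv^3)^m\,n_{l-m}(v)\quad(m<l),\qquad n_l(v)\ge v^{-1}(clv^3)^l .
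\]
So each degree in $\LL^m$ gains a factor $1/v$, whatever the value of $l$.

The ratios $v(x+h)/v(x)$ and $\zeta(x+h)/\zeta(x)$ are bounded for $|h|\le(x-2)/2$. For small $c$ they are therefore majorised by $(1-h/d)^{-1}$. With Proposition \ref{PG} this gives $|l^{-w}G_0^l|_{4l}\le Cn_l(v)$. Put
\[
\epsilon_l=\sup_\tau|l^{-w}G_\tau^l|_{4l}\,/\,n_l(v).
\]
Since $\|(1-m/l)^w\|_{C^1}\le C^m$ for $1\le m<l$, integrating \eqref{flow} gives
\[
\frac{|l^{-w}(G^l_\tau-G^l_0)|_{4l}}{n_l(v)}\le\sum_{m=1}^{l-1}(C/v)^m\epsilon_{l-m}+v(C/v)^l .
\]
When $v$ is large in terms of $V$, induction shows that $\epsilon_l$ is bounded uniformly in $l$ and $v$. The right side is then $O(1/v)$ for all $l\ge2$.

Theorem \ref{T1} now follows from Proposition \ref{Pe}, because $S(z)=S_0(x)$ and $S'(z)Z_1'(x)=y(x)$. For small $\epsilon$ and large $l$, \eqref{asym} verifies both hypotheses of Proposition \ref{Pz}. This proves Theorem \ref{T2}. \qed

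\section{The circular Jacobi case}\label{S5}
\subsection{A recurrence for $\alpha_j$}
Consider the Laguerre ensemble with weight $\lambda^\gamma e^{-\lambda}$, and put $X=\kappa N$ and $Y=X+\gamma+1+w$. Write
\[
\Big\langle\prod_{i\le k}\frac{\lambda_i}{z-\lambda_i}\Big\rangle=\sum_nf_{k,n}z^{-n}.
\]
Integration by parts in $\lambda_1$ gives $f_{0,n}=\delta_{n,0}$ and
\begin{multline}\label{lag}
f_{k,n+1}=(Y+(k-1)w)f_{k-1,n}\\+\Big(\frac nk+X+Y+(2k-1)w\Big)f_{k,n}+(X+kw)f_{k+1,n}.
\end{multline}
So $m_n(X,Y,w)=Xf_{1,n}=\kappa\langle\sum_i\lambda_i^n\rangle$ is a polynomial. The Laguerre duality \cite{FRW} reads
\[
m_n(X,Y,w)=w^{n+1}m_n(X/w,Y/w,1/w).
\]
We need the identity
\begin{equation}\label{al}
\alpha_j=\frac{(-1)^j}{j!\,\kappa^{j+1}}\,m_j(-\kappa p-iq,\ \kappa p-iq+1-\kappa,\ -\kappa),\qquad j\ge1 .
\end{equation}

For the Jacobi weight $x^{\lambda_1}(1-x)^{\lambda_2}$, Kadell's integral \cite[Ch.~12]{Fo10} gives
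\[
\kappa\Big\langle\sum_ix_i^m\Big\rangle=\sum_{|\mu|=m}c_\mu(\kappa)\frac{[A]_\mu[B]_\mu}{[A+B+\lambda_2+1-\kappa]_\mu}.
\]
Here $A=\kappa N$, $B=A+\lambda_1+1-\kappa$ and $[A]_\mu=\prod_{(i,j)\in\mu}(A+j-1-\kappa(i-1))$. By \cite[Eq.~(1.8)]{FS}, the circular Jacobi Fourier coefficient is the continuation of this moment to $B=-\kappa p-iq$ and $\lambda_2=2\kappa p$. The sign convention for $q$ plays no role in Theorem \ref{T4}.

The formula is symmetric in $A$ and $B$, so we may exchange them. Expand $x_i^m$ in powers of $1-x_i$. As $B\to\infty$,
\[
\kappa\Big\langle\sum_i(1-x_i)^j\Big\rangle=B^{-j}\big(m_j(A,A+\lambda_2+1-\kappa,-\kappa)+O(1/B)\big).
\]
For $A/\kappa$ a positive integer this is the Laguerre limit of the Jacobi ensemble. It holds for all $A$, since the coefficients of the expansion in $1/B$ are polynomials in $A$ and $\lambda_2$. Taking $B=\kappa N$ gives \eqref{al}.

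Define $A^\pm_{j,\nu}(w)=[t^\nu]\,m_j(t,1+w\pm t,w)$, which is palindromic of degree $j+1-\nu$. By \eqref{al}, the polynomials in parts (1) and (2) of Theorem \ref{T4} are nonzero constant multiples of $A^+_{j,\nu}(-u)$ and $A^-_{j,\nu}(-u)$.

\subsection{Large order}
\begin{proposition}\label{PL}
Put $X=t_1w^{1/2}$ and $Y=1+w+t_2w^{1/2}$. Let $Q_l$ be the part of $(1-w)m_{l-1}/(l-1)!$ of degree at most $l/2$ in $w$. Uniformly for $|w|\le1$ and bounded $t_1,t_2$,
\[
l^{\,1-X-Y-w}\,Q_l=\frac{\Gamma(2-w)}{\Gamma(X)\Gamma(Y)}+O(1/l).
\]
\end{proposition}

\begin{proof}
Put $U_{k,l}=f_{k,l-k}\prod_{i=0}^{k-1}(X+iw)/(l-1)!$ and $\mathcal X_l=\mathbb C$. Then \eqref{lag} becomes
\begin{multline*}
U_{k,l}=U_{k+1,l}+\Big(\frac1k+\frac{X+Y+(2k-1)w-1}{l-1}\Big)U_{k,l-1}\\
+\frac{(X+(k-1)w)(Y+(k-1)w)}{(l-1)(l-2)}\,U_{k-1,l-2}.
\end{multline*}
This is (b) with $T=1$, and (a) is duality.

For (c), call the terms $(k-1)w$, $(2k-1)w$ and $kw$ of \eqref{lag} regular, and the others marked. Replace $X$ and $Y$ by a bound for the absolute sums of their coefficients. The regular terms alone, at $w=1$, have the solution $(n-1)!\binom{n-1}{k-1}$. Normalised by this solution, the regular weights from $(k,n+1)$ are
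\[
\frac{(n-k+1)(n-k)}{n^2},\qquad\frac{(2k-1)(n-k+1)}{n^2},\qquad\frac{(k-1)^2}{n^2}
\]
for raising, keeping and lowering the level. The term $n/k$ has weight $(n-k+1)/(kn)\le1/k$. The terms with $X$ or $Y$ have weight $O(1/k)$ upward and $O(1/n)$ otherwise. So (i) and (ii) hold. Each regular step carries a factor $w$, so a monomial of degree at most $2l/3$ needs at least $l/3-2$ marked steps. Proposition \ref{Pp} gives (c).

Now \eqref{red} holds with $B=(X+Y+w-1)/(l-1)$. So the left side of the proposition converges at rate $1/l$. For $|w|<1$ its limit is holomorphic in $(t_1,t_2,w^{1/2})$, and equals the limit of $(1-w)l^{1-X-Y-w}U_{1,l}$.

For an actual Laguerre ensemble, Selberg's integral shows that $\kappa$ times the density is asymptotic, as $\lambda\to\infty$, to
\[
\frac{\Gamma(1+\kappa)}{\Gamma(X)\Gamma(Y)}\,\lambda^{X+Y+w-1}e^{-\lambda}.
\]
This identifies the limit for $0<\kappa<1$, $\gamma>0$ and every $N$. By continuation it is identified on all the hyperplanes $t_1=-Nw^{1/2}$. A holomorphic function that vanishes on infinitely many hyperplanes through the origin is zero, so the formula holds identically.
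\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Put $l=j+1$ and $L=\log l$. Let $Q^\pm$ be the part of $(1-w)A^\pm_{j,\nu}/j!$ of degree at most $(l-\nu)/2$. In Proposition \ref{PL} take $t_2=\pm t_1$ and $|w|=1$, and extract a coefficient by Cauchy's formula on $|t_1|=1/L$. This gives
\begin{equation}\label{Qpm}
l^{-2w}Q^\pm(w)=\Gamma(2-w)\,[t^\nu]\frac{l^{\,t\pm t}}{\Gamma(t)\Gamma(1+w\pm t)}+O(L^\nu/l).
\end{equation}
By the maximum principle it holds for $|w|\le1$.

For the upper sign, the function of $t$ is
\[
\frac{t(1+w+t)\,e^{2Lt}}{\Gamma(1+t)\Gamma(2+w+t)}.
\]
Since $\operatorname{Re}(1+w)\ge0$, its coefficient of $t^\nu$ is
\[
\frac{(2L)^{\nu-1}}{(\nu-1)!\,\Gamma(2+w)}\Big(1+w+\frac{\nu-1}{2L}\Big)\big(1+O(1/L)\big).
\]
Its modulus is at least $cL^{\nu-2}$. So for large $j$, $Q^+$ has no zero in the closed disc, and Proposition \ref{Pz} gives part (1).

For the lower sign, the coefficient in \eqref{Qpm} is an entire function $E_\nu(w)$, independent of $l$. Locally uniformly in $|w|<1$ we get $l^{-2w}A^-_{j,\nu}/j!\to\Gamma(1-w)E_\nu(w)$. By the reflection formula,
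\[
E_\nu(0)=[t^\nu]\frac{\sin\pi t}\pi,\qquad E_\nu(-1)=-[t^\nu]\frac{t\sin\pi t}\pi .
\]
For even $\nu$ the first value is zero and the second is not. Hurwitz's theorem gives a zero of $A^-_{j,\nu}$ that tends to $0$.

Finally, let $X+Y=1+w$ and put $g_{k,n}=f_{k,n}/\prod_{i=0}^{k-1}(Y+iw)$. Then $m_n=XYg_{1,n}$, and \eqref{lag} becomes
\[
g_{k,n+1}=g_{k-1,n}+\Big(1+2kw+\frac nk\Big)g_{k,n}+\big(XY+kw(1+w+kw)\big)g_{k+1,n},
\]
with $g_{1,1}=1$. Seven iterations give, modulo $(XY)^3$,
\begin{align*}
m_8&=40320\,XY+28032\,(XY)^2&&(w=0),\\
m_8&=2042064\,XY+564720\,(XY)^2&&(w=1).
\end{align*}
With $XY=t(1+w-t)$ we obtain $A^-_{8,2}(0)=-12288$ and $A^-_{8,2}(1)=216816$. So $A^-_{8,2}$ vanishes somewhere in $0<w<1$.
\end{proof}

\section{Discussion}\label{S6}
Theorems \ref{T2} and \ref{T4} have the same explanation. At high order a coefficient is the difference of one dominant contribution and its dual. Its zeros lie on the unit circle when the amplitude of that contribution has no zero in the disc. At a soft edge the amplitude is $\Gamma(2-w)$ for every potential. At a spectrum singularity it is $\Gamma(2-w)/\Gamma(X)\Gamma(Y)$, and extracting an even power of the charge creates a zero at $w=0$. The data of \cite{FS} stop at $j=5$, before the example $j=8$.

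Formula \eqref{asym} can be compared with the table in \cite[\S3]{WF}. For $\beta=2$ and $l=6$, the leading singularity given there is $50050\,y^{-17}$. Equations \eqref{split} and \eqref{asym}, with $\varepsilon_l$ omitted, give approximately $49504\,y^{-17}$.

We have not made $l_0$ explicit, so Theorems \ref{T2} and \ref{T3} leave finitely many orders open. For general $V$ we do not determine how far from the edge the circle property extends. One expects that far from the edge the critical values of $S$ compete with $S(z)$. For odd powers $\nu\ge3$ of $p$, the location of the zeros depends on those of $E_\nu$ in the unit disc, which we have not determined.

\end{document}
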